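# Flatness at almost all scales characterizes the domains with global $L^q$ estimates for parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the bounded NTA domains on which global $L^q$ gradient estimates hold for all parabolic systems
$$u_t-\operatorname{div}(A(t)\nabla u)=\operatorname{div}F$$
with coefficients measurable in time. They are exactly the domains whose Reifenberg flatness numbers tend to zero on average over dyadic scales. The same condition characterizes the weak maximum principle. If it fails, then for every $q\ne2$ the estimate fails for some system of five equations. This happens in a cube, and in arbitrarily flat snowflakes.

## 1. Introduction and main results

We study how the geometry of a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, governs $L^q$ estimates for the problem
$$
\begin{cases}u_t-\operatorname{div}(A(x,t)\nabla u)=\operatorname{div}F&\text{in }\Omega_T=\Omega\times(0,T),\\ u=0&\text{on }(\partial\Omega\times(0,T))\cup(\Omega\times\{0\}).\end{cases}\tag{1.1}
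$$
Here $u$ takes values in $\mathbb R^m$, and $A$ is measurable on $\mathbb R^{n+1}$ with
$$
|A\xi|\le\Lambda|\xi|,\qquad \langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2\qquad(\xi\in\mathbb R^{m\times n}).\tag{1.2}
$$
Solutions are always energy solutions. Let $U_A(t,s)$ be the solution operator of the homogeneous system with zero lateral values. The two estimates in question are
$$
\|\nabla u\|_{L^q(\Omega_T)}\le C\|F\|_{L^q(\Omega_T)}\qquad(F\in L^2\cap L^q),\tag{1.3}
$$
$$
\|U_A(t,s)f\|_{L^q(\Omega)}\le C\|f\|_{L^q(\Omega)}\qquad(0\le s<t\le T,\ f\in L^2\cap L^q).\tag{1.4}
$$
Both hold for $q=2$ in every domain. For $q=\infty$, (1.4) is the weak maximum principle.

Write $d(\cdot)$ for the distance to the boundary. We call $\Omega$ an *NTA domain* with constant $C_0$ if:

- for $x\in\partial\Omega$ and $0<r<\operatorname{diam}\Omega$, both $B_r(x)\cap\Omega$ and $B_r(x)\setminus\overline\Omega$ contain a ball of radius $r/C_0$ (the corkscrew conditions);
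- any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C_0|x-y|$ along which $d(z)\ge\min\{|z-x|,|z-y|\}/C_0$.

Lipschitz domains and sufficiently flat Reifenberg domains are NTA.

For $x\in\partial\Omega$, let $\beta(x,r)\in[0,1]$ be the infimum of those $\delta>0$ for which some unit vector $\nu$ satisfies
$$
B_r(x)\cap\{(y-x)\cdot\nu>\delta r\}\subset B_r(x)\cap\Omega\subset\{(y-x)\cdot\nu>-\delta r\}.
$$
Reifenberg flatness requires $\beta$ to be small at every small scale. We use instead the *mean flatness*
$$
\overline\beta(\Omega)=\lim_{k\to\infty}\frac1k\ \sup_{x\in\partial\Omega,\ 0<R\le1}\ \sum_{j=0}^{k-1}\beta(x,2^{-j}R),
$$
which exists by subadditivity.

A *special system* is a system of five equations of the form
$$
u_t-M(t)\operatorname{div}(S(t)\nabla u)=\operatorname{div}F.
$$
Here $M(t)$ is a real $5\times5$ matrix and $S(t)$ is a real symmetric $n\times n$ matrix. Both are measurable and satisfy the inequalities (1.2) for some $\Lambda$.

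Our main result is the following.

**Theorem 1.1.** *Let $\Omega$ be a bounded NTA domain and $0<T<\infty$. The following are equivalent.*

**a.** *$\overline\beta(\Omega)=0$.*

**b.** *For every $m$, every $\Lambda$ and every $A=A(t)$ satisfying (1.2), estimate (1.3) holds for all $1<q<\infty$, and (1.4) holds for all $1\le q\le\infty$.*

**c.** *There is $q\in(1,\infty)\setminus\{2\}$ such that (1.3) holds for every special system.*

**d.** *There is $q\in[1,\infty]\setminus\{2\}$ such that (1.4) holds for every special system.*

*In **b**, **c** and **d** the constants may depend on the system.*

The sufficiency has a quantitative form which allows dependence on $x$. Put $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $\|f\|_{p,Q}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$. Let $\overline A_B(t)$ be the mean of $A(\cdot,t)$ over $B$, and set
$$[A]_{R_0}=\sup_{r\le R_0,\ (x,t)}\|A-\overline A_{B_r(x)}\|_{1,Q_r(x,t)}.$$

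**Theorem 1.2.** *Let $1<q<\infty$. There is $\delta=\delta(n,m,\Lambda,q,C_0)>0$ such that the following hold on every bounded NTA domain with constant $C_0$ and $\overline\beta(\Omega)<\delta$.*

**a.** *There is $\delta_1>0$, depending also on $\Omega$, such that (1.3) holds whenever $[A]_{R_0}\le\delta_1$ for some $R_0>0$.*

**b.** *If $A=A(t)$, then (1.4) holds with every exponent in $[1,\infty]$.*

The condition $\overline\beta=0$ is weaker than vanishing Reifenberg flatness. It allows a flat piece of boundary to carry similar smooth bumps of sizes $2^{-k^2}$, placed at comparable distances from one point. On the other hand, a single corner, edge or conical point makes $\overline\beta$ positive. So does a vertex of a self-similar snowflake.

**Corollary 1.3.** *Let $\Omega$ be a convex polytope, or a Koch snowflake with an arbitrarily small positive angle. For every $q\in(1,\infty)\setminus\{2\}$, estimate (1.3) fails for some special system. For every $q\in[1,\infty]\setminus\{2\}$, so does (1.4).*

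Reifenberg flatness entered this theory as a sufficient condition in the work of Byun and Wang [5, 6]. Extensions to parabolic systems are in [4, 11]. Coefficients measurable in time are treated in [20] for quasilinear equations and in [9] for the conormal problem. For systems with such coefficients, gradient estimates and Gaussian bounds in Lipschitz domains with small constant were proved in [10] and [8].

Flatness is often described as a minimal hypothesis, but to our knowledge no converse was known. For real scalar equations there is none, because convex and quasiconvex domains are admissible [15]. Shen [21] gave a necessary and sufficient condition for a fixed elliptic operator, but it is a reverse Hölder inequality for solutions rather than a geometric condition. The known counterexamples either use particular domains [14, 18] or have coefficients that are singular in $x$ [1, 19]. Theorem 1.1 gives a counterexample, with coefficients independent of $x$, on every NTA domain with $\overline\beta>0$. Our proof uses the time dependence of the coefficients, and it does not decide the corresponding question for elliptic systems.

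Theorem 1.2 is proved in Sections 2 and 3. We use the good-$\lambda$ method of Caffarelli and Peral [7], with a reverse Hölder inequality as in [21] and two comparison problems as in [20].

The converse occupies Sections 4 and 5. We choose the coefficients in time so as to carry the positive harmonic function of a tangent domain to small scales with as much amplitude as possible. An $L^q$ estimate forces a certain high-frequency part of this transfer to have small operator norm. That part can then be amplified by another parabolic system. At a non-flat scale the amplified part feeds back into the harmonic function. Thus any rate of growth can be increased by a fixed amount, which contradicts the energy inequality.

Several ideas in this argument have earlier sources. Strong skew coupling that does not affect ellipticity is exploited in [19]. Generating evolutions by Lie brackets is classical in control theory [16]. The amplification step is analogous to amplitude amplification in quantum computing [3].

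## 2. Interior and boundary estimates for parabolic systems

Functions are extended by zero outside $\Omega$. A *local solution* in a cylinder $Q$ solves the homogeneous system in $Q\cap(\Omega\times\mathbb R)$ and vanishes on $Q\cap(\partial\Omega\times\mathbb R)$. All radii in this section are less than $\min\{1,\operatorname{diam}\Omega\}$.

We use Caccioppoli's inequality freely. In cylinders centred on the boundary we also have Poincaré's inequality $\|v\|_{2,Q_r}\le Cr\|\nabla v\|_{2,Q_r}$. Since $\partial\Omega$ is porous, there is $\sigma_0=\sigma_0(n,C_0)\in(0,1)$ with
$$
|\{y\in B_R(x):d(y)<\rho\}|\le C(\rho/R)^{\sigma_0}R^n\qquad(0<\rho<R).\tag{2.1}
$$

### 2.1. Interior estimates

If $A=A(t)$, the spatial derivatives of a solution are again solutions. The energy inequality and Sobolev embedding therefore give, for $B_r(y)\subset\Omega$,
$$
r^k|\nabla^kv(y,s)|\le C_k\|v\|_{2,Q_r(y,s)}\qquad(k\ge0).\tag{2.2}
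$$
The same holds with $\nabla v$ in place of $v$.

For general $A(x,t)$ there is $p_0=p_0(n,m,\Lambda,C_0)>2$ such that local solutions in $Q_{2r}$ satisfy
$$
\|\nabla w\|_{p_0,Q_r}\le C\|\nabla w\|_{2,Q_{2r}}.\tag{2.3}
$$
This is due to [12] in the interior. It remains true for cylinders meeting the boundary, because the complement of $\Omega$ is uniformly thick [2].

### 2.2. Boundary estimates

In this subsection $A=A(t)$. We use the local form of the half-space estimate of Dong and Kim [10]. If $\Omega$ is a half-space and $v$ is a local solution in a cylinder $Q_1$ centred on its boundary, then
$$
\|\nabla v\|_{p,Q_{1/2}}\le C(n,m,\Lambda,p)\|\nabla v\|_{2,Q_1}\qquad(2<p<\infty).\tag{2.4}
$$
For a local solution $v$ and a fixed centre $(x,t)$ with $x\in\partial\Omega$, write $E(r)=\|\nabla v\|_{2,Q_r(x,t)}$.

**Lemma 2.1.** *For $\sigma\in(0,1)$ there are $\theta=2^{-k}\le1/8$ and $\varepsilon>0$, depending only on $n,m,\Lambda,\sigma$, such that $\beta(x,r)<\varepsilon$ implies $E(\theta r)\le\theta^{-\sigma/2}E(r)$.*

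**Proof.** Fix $\theta$ and suppose that no $\varepsilon$ works. After scaling and rotating, we obtain local solutions $v_i$ in $Q_1$, with coefficients $A_i(t)$, in domains converging in $B_1$ to $\{y_n>0\}$. They satisfy $E_i(1)=1$ and $E_i(\theta)>\theta^{-\sigma/2}$. Integration along vertical lines gives
$$\int_{Q_{1/2}\cap\{y_n<\rho\}}|v_i|^2\le C(\rho+o(1))^2.$$

By this bound, (2.2) and the equation, a subsequence converges to some $v$ in $L^2(Q_{1/2})$. It also converges, with its gradients, locally uniformly in $Q_1\cap\{y_n>0\}$. We may assume that $A_i$ converges weakly-$*$. Then $v$ is a local solution in the half-space, for coefficients satisfying (1.2), and $\|\nabla v\|_{2,Q_1}\le1$.

The inequalities of Caccioppoli and Poincaré, and (2.4) with $p=4(n+2)/\sigma$, give
$$
\limsup E_i(\theta)\le C\theta^{-1}\|v\|_{2,Q_{2\theta}}\le C\|\nabla v\|_{2,Q_{2\theta}}\le C\theta^{-\sigma/4}.
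$$
This is a contradiction if $\theta$ was chosen small. ∎

**Lemma 2.2.** *If $\overline\beta(\Omega)<\varepsilon\sigma/(n+2)$, then $E(r)\le C(R/r)^\sigma E(R)$ for $r<R$. The constant may depend on $\Omega$.*

**Proof.** We descend from $R$ to $2^{-J}R$. At a dyadic scale with $\beta<\varepsilon$ we take $k$ steps, at cost $2^{k\sigma/2}$. At any other scale we take one step, at cost $2^{(n+2)/2}$. There are at most $\sigma J/(n+2)+C$ scales of the second kind. The total cost is at most $C2^{\sigma J}$. ∎

**Theorem 2.3.** *For $2<p<\infty$ there is $\delta=\delta(n,m,\Lambda,p,C_0)>0$ such that, if $\overline\beta(\Omega)<\delta$, every local solution in $Q_{4R}=Q_{4R}(x,t)$ satisfies*
$$
\|\nabla v\|_{p,Q_R}\le C\|\nabla v\|_{2,Q_{4R}},\qquad |v(x,t)|\le C\|v\|_{2,Q_{4R}}.
$$

**Proof.** Use Lemma 2.2 with $\sigma=\sigma_0/(2p)$. Let $(y,s)\in Q_R$ with $y\in\Omega$ and $d=d(y)<R$, and let $y'$ be a nearest boundary point. By (2.2) and Lemma 2.2 at $(y',s)$,
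$$
|\nabla v(y,s)|\le CE(2d)\le C(R/d)^\sigma\|\nabla v\|_{2,Q_{4R}}.
$$
If $d\ge R$ we use (2.2) alone. The first estimate now follows from (2.1).

The second follows from (2.2) if $d=d(x)\ge R/2$. Otherwise, centring $E$ at a nearest boundary point,
$$|v(x,t)|\le Cd\,E(2d)\le CR\,E(R)\le C\|v\|_{2,Q_{4R}}.\qquad∎$$

## 3. Global bounds in domains of small mean flatness

**Proof of Theorem 1.2.** **a.** By duality assume $q>2$, and take $\delta$ from Theorem 2.3 with $p=q+1$. Extend $F$ by zero, and solve on $\Omega\times\mathbb R$ with $u=0$ for $t<0$. Put $g=|\nabla u|^2$, so that $\int g\le C\int|F|^2$. Let $\mathcal M$ be the uncentred parabolic maximal operator and $\tau=1-2/p_0$.

We claim that for large $K$, for $0<\gamma<1$ and for $\lambda>\lambda_0=C(\Omega,R_0)\int g$,
$$
|\{\mathcal Mg>K\lambda,\ \mathcal M|F|^2\le\gamma\lambda\}|\le C\,(K^{-p/2}+\gamma+\delta_1^\tau)\,|\{\mathcal Mg>\lambda\}|.\tag{3.1}
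$$
Decompose $\{\mathcal Mg>\lambda\}$ into parabolic Whitney cubes $P$. By the weak type inequality and the choice of $\lambda_0$, they are small enough for the local estimates below. Suppose that $P$ meets $\{\mathcal M|F|^2\le\gamma\lambda\}$. Choose $Q_\rho\supset3P$ of comparable size. The means of $g$ and $|F|^2$ over $Q_{8\rho}$ are at most $C\lambda$ and $C\gamma\lambda$.

Let $w$ solve the homogeneous system in $Q_{8\rho}\cap(\Omega\times\mathbb R)$ with the parabolic boundary values of $u$. Let $v$ solve the homogeneous system with coefficients $\overline A=\overline A_{B_{4\rho}}(t)$ in $Q_{4\rho}\cap(\Omega\times\mathbb R)$, with the parabolic boundary values of $w$. Testing with the differences and using (2.3), we get
$$
\|\nabla(u-w)\|_{2,Q_{8\rho}}^2\le C\gamma\lambda,\qquad
\|\nabla(w-v)\|^2_{2,Q_{4\rho}}\le C\|(A-\overline A)\nabla w\|^2_{2,Q_{4\rho}}\le C\delta_1^\tau\lambda.
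$$
Theorem 2.3 gives $\|\nabla v\|_{p,Q_\rho}^2\le C\lambda$.

On $P$ we have $\mathcal Mg\le\max\{\mathcal M(g\chi_{3P}),C\lambda\}$. Apply the weak $(1,1)$ inequality to $|\nabla(u-v)|^2\chi_{3P}$ and the $L^{p/2}$ inequality to $|\nabla v|^2\chi_{3P}$. Summing over $P$ gives (3.1).

Now choose $K$, and then $\gamma$ and $\delta_1$, so that the factor in (3.1) is at most $\frac12K^{-q/2}$. Multiply by $\lambda^{q/2-1}$, integrate over $(\lambda_0,\lambda_1)$, absorb, and let $\lambda_1\to\infty$. This proves (1.3).

**b.** Let $u=U_A(\cdot,s)f$. The energy inequality with weight $e^{-|y-x|/\sqrt{t-s}}$ gives
$$
\sup_{s<t'<t}\int_{B_{\sqrt{t-s}}(x)}|u(y,t')|^2dy\le C(t-s)^{n/2}\|f\|_{L^\infty}^2.
$$
Theorem 2.3 with $R$ comparable to $\sqrt{t-s}$ yields $|u(x,t)|\le C\|f\|_{L^\infty}$. Duality and interpolation give the other exponents. ∎

## 4. Tangent domains and their harmonic profiles

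### 4.1. Tangent domains

We say that $D_i\to D$ if the signed distance functions converge locally uniformly. Let $\mathcal T$ be the set of limits of $(\Omega-x_i)/r_i$ with $x_i\in\partial\Omega$ and $r_i\to0$. Every such sequence has a convergent subsequence. Each $D\in\mathcal T$ is an unbounded NTA domain, with uniform constants and $0\in\partial D$; see [17]. The set $\mathcal T$ is compact and invariant under dilations.

If $D_i\to D$, compact subsets of $D$ eventually lie in $D_i$. A weak $H^1$ limit of functions in $H_0^1(D_i)$ vanishes outside $\overline D$, so it lies in $H^1_0(D)$ by the exterior corkscrew condition. Thus the spaces $H^1_0(D_i)$ converge in the sense of Mosco. We use two standard consequences:

- Dirichlet resolvents and heat semigroups converge strongly in $L^2(\mathbb R^n)$.
- For fixed $A(t)$ and initial data in $C_c^\infty(D)$, solutions converge weakly in the energy space, and weakly in $L^2$ at each time.

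**Lemma 4.1.** *Suppose $\overline\beta(\Omega)=3\eta>0$. There are a compact set $\mathcal K\subset\mathcal T$ containing no half-space, and a positive linear functional $\mathbb E$ on all bounded functions on $\mathcal T$, such that*
$$\mathbb E1=1,\qquad \mathbb E[\phi(2\,\cdot)]=\mathbb E\phi,\qquad \mathbb E\chi_{\mathcal K}\ge\eta.$$

**Proof.** Let $\mathcal K$ consist of the limits along sequences with $\beta(x_i,r_i)\ge\eta$. It is compact and contains no half-space.

For each $k$ there are pairs $(x,R)$, with $R$ arbitrarily small, such that $\sum_{j<k}\beta(x,2^{-j}R)\ge2\eta k$. Otherwise, cutting long sums into blocks of length $k$ would give $\overline\beta\le2\eta$. At least $\eta k$ terms of such a sum are at least $\eta$. Passing to a subsequence, we find $D_k\in\mathcal T$ with $2^jD_k\in\mathcal K$ for at least $\eta k$ indices $0\le j<k$.

Define $\mathbb E\phi$ as the limit of $k^{-1}\sum_{j<k}\phi(2^jD_k)$ along a free ultrafilter. ∎

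### 4.2. The harmonic profile

For $D\in\mathcal T$ and a constant positive definite symmetric matrix $S$, put
$$\mathcal L_S=-\operatorname{div}(S\nabla),\qquad R_S=(I+\mathcal L_S)^{-1},\qquad H_r=e^{r^2\Delta},$$
all with Dirichlet conditions on $D$. Let $L^2_s=L^2(D,(1+|y|)^{2s}dy)$. The operators $R_S$ and $H_r$ preserve positivity and are dominated by their whole-space versions. They are therefore bounded on every $L^2_s$, uniformly in $D$ and for bounded $S$ and $r$. The spectral theorem gives
$$
\|(I-R_S)f\|_{L^2}\le|S|^{1/2}\|\nabla f\|_{L^2}\qquad(f\in H^1_0(D)).\tag{4.1}
$$

We need the following results of Gyrya and Saloff-Coste on unbounded uniform domains [13, Chapters 4 and 5]. The constants depend only on $n$ and $C_0$.

There is a positive harmonic function $h$ in $D$ vanishing continuously on $\partial D$, unique up to a factor. The measure $h^2dy$ is doubling. We may thus fix $\ell>1$ such that $V(r)=\int_{B_r}h^2$ satisfies
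$$
V(\rho)\le C(\rho/r)^{2\ell-2}V(r)\qquad(r\le\rho).\tag{4.2}
$$
The Dirichlet heat kernel has the form $h(y)h(z)p_t(y,z)$, where $p_t$ is a conservative heat kernel for $h^2dz$. It has Gaussian bounds and is Hölder continuous up to the boundary. In particular, $H_rh=R_Ih=h$. Moreover, for some $\alpha\in(0,1)$ and all $y\in D$ with $|y|\le\sqrt t$,
$$
p_t(0,z)+\Big(\frac{\sqrt t}{|y|}\Big)^{\alpha}|p_t(y,z)-p_t(0,z)|\le\frac{C}{V(\sqrt t)}e^{-|z|^2/(Ct)}.\tag{4.3}
$$

For $f\in L^2_{-\ell}$ define
$$
\|f\|_{(r)}=\|(1+|y|/r)^{-\ell}f\|_{L^2(D)},\qquad [f]_r=\frac{\|f\|_{(r)}}{\|h\|_{(r)}},\qquad \omega_s(f)=\int_Dp_{s^2}(0,z)h(z)f(z)\,dz.
$$
By (4.2), $\|h\|_{(r)}^2$ is comparable to $V(r)$. Also $\omega_s(h)=1$, and $[f]_r\le r^{-\ell}[f]_1$ for $r\le1$.

**Lemma 4.2.** *For $0<r\le s$,*
$$
|\omega_s(f)|\le C[f]_s,\qquad [H_sf-\omega_s(f)h]_r\le C(r/s)^\alpha[f]_s.\tag{4.4}
$$
*Consequently there is $\varepsilon_0\in(0,1/4)$ such that, whenever $[g]_1\le2\varepsilon_0$,*
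$$
H_1(h+g)=c(h+g'),\qquad |c|\ge\tfrac12,\qquad [g']_r\le Cr^\alpha\quad(r\le1).\tag{4.5}
$$

**Proof.** By scaling assume $s=1$ and $\|h\|_{(1)}=\|f\|_{(1)}=1$. By (4.3), $|\omega_1(f)|\le C$, and $|H_1f-\omega_1(f)h|\le C|y|^\alpha h$ in $B_1$. Summing over dyadic annuli with (4.2), we see that $B_1$ contributes at most $Cr^{2\alpha}V(r)$ to $\|H_1f-\omega_1(f)h\|^2_{(r)}$. The complement contributes at most $Cr^{2\ell}\le Cr^2V(r)$. This proves (4.4). For (4.5), take $c=1+\omega_1(g)$. ∎

### 4.3. Detecting a non-flat domain

In a half-space $h$ is linear, so every $R_S$ fixes it. The next lemma shows that in any other tangent domain, the functionals $\omega_s$ detect a change.

**Lemma 4.3.** *Let $D\in\mathcal T$. If $\omega_s(R_SR_{S'}h)=1$ for all $0<s\le1$ and all $S,S'$, then $D$ is a half-space.*

**Proof.** Fix $S'$ and put $f=R_{S'}h$; the choice $S'=I$ gives $f=h$. By subharmonicity of $h$, (4.2) and domination, $0\le f\le C(1+|y|)^\ell$. Also $f$ is smooth in $D$.

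*Step 1. Diffusion along chords.* Fix a unit vector $v$ and $t>0$. For $y\in D$, let $(-a(y),b(y))$ be the component of $\{\tau:y+\tau v\in D\}$ containing $0$. Let $\mathcal Q_t$ be the inverse of $1-t^2\partial_v^2$ with Dirichlet conditions on each chord:
$$
\mathcal Q_tf(y)=\int_{-a}^b\Gamma_t(\tau)f(y+\tau v)\,d\tau,\qquad
\Gamma_t(\tau)=\frac{\sinh\frac{a+\min(\tau,0)}t\ \sinh\frac{b-\max(\tau,0)}t}{t\sinh\frac{a+b}t}.
$$
For infinite chords we take the obvious limits.

The functions $w_\varepsilon=R_{t^2v\otimes v+\varepsilon I}f$ satisfy $0\le w_\varepsilon\le C(1+|y|)^\ell$. By Caccioppoli's inequality, $\partial_vw_\varepsilon$ is bounded in $L^2_{\rm loc}(\mathbb R^n)$. Any weak limit $w$ as $\varepsilon\to0$ solves $w-t^2\partial_v^2w=f$ in $D$.

On almost every line parallel to $v$, each $w_\varepsilon$ is continuous and vanishes outside $D$. By Mazur's lemma the same holds for $w$. Hence $w=\mathcal Q_tf$, and the hypothesis gives
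$$
\omega_s(\mathcal Q_tf)=1\qquad(0<s\le1,\ t>0).\tag{4.6}
$$

We record two facts about the integral (4.6), whose integrand is nonnegative.

(i) For fixed $t$, the region $|y|\ge\sqrt s$ contributes $o(1)$ as $s\to0$. This follows from (4.2) and (4.3).

(ii) If $t'\le t$, the points with $a+b\le t'$ contribute at most $8(t'/t)^2$. Indeed, $\Gamma_t\le8(t'/t)^2\Gamma_{t'}$ at these points, and (4.6) also holds with $t'$.

*Step 2. A cone in $D$.* Take exterior corkscrew balls in $B_{\rho_i}$, with $\rho_i\to0$, whose rescaled centres converge. This gives a nonempty open set $\Sigma$ of unit vectors such that, for $v\in\Sigma$, we have $-\tau v\notin\overline D$ for arbitrarily small $\tau>0$. Thus $a(y)\to0$ as $y\to0$.

Suppose that $v\in\Sigma$ and $\tau_0v\notin\overline D$ for some $\tau_0>0$. Then $a+b\le\tau_0+1$ near $0$. By (i) and (ii), $1\le8(\tau_0+1)^2/t^2$ for all large $t$, which is impossible. So the open cone over $\Sigma$ lies in the interior of $\overline D$. By the exterior corkscrew condition, this interior is $D$.

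*Step 3. Comparison on rays.* Fix $v\in\Sigma$ and $t>0$. By Step 2, either $b(y)\le C|y|$ or $b(y)=\infty$. By (i) and (ii), up to $o(1)$ only the set
$$X_s=\{y\in D:|y|<\sqrt s,\ b(y)=\infty\}$$
contributes to (4.6). Uniformly on this set, dominated convergence gives
$$
\mathcal Q_tf(y)=a(y)\big(\Phi_f(t)+o(1)\big),\qquad \Phi_f(t)=t^{-2}\int_0^\infty e^{-\tau/t}f(\tau v)\,d\tau.
$$
Hence $m_s(\Phi_f(t)+o(1))\to1$, where $m_s=\omega_s(a\chi_{X_s})$ does not depend on $f$. Taking $f=h$ shows that $m_s\to1/\Phi_h(t)$. Therefore $\Phi_f=\Phi_h$. By uniqueness of the Laplace transform, $f=h$ on the ray $\mathbb R_+v$.

Thus $R_{S'}h=h$ on an open cone, and so $\mathcal L_{S'}h=0$ there. Since $S'$ is arbitrary, $\nabla^2h=0$ on the cone, and by analyticity in all of $D$. So $h$ is a linear function which is positive in $D$ and zero on $\partial D$. This forces $D$ to be a half-space. ∎

**Lemma 4.4.** *Let $\mathcal K$ be as in Lemma 4.1. There are $c_0,\varepsilon_1>0$ and a finite set $\mathcal P$ of operators of the form*
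$$\Pi=H_s(I-R_SR_{S'})H_1$$
*with the following property. For each $D\in\mathcal K$ there is $\Pi\in\mathcal P$ such that, whenever $[g]_1\le\varepsilon_1$,*
$$
\Pi(h+g)=c(h+g'),\qquad |c|\ge c_0,\qquad [g']_r\le Cr^\alpha\quad(r\le1).\tag{4.7}
$$

**Proof.** Normalize $V(1)=1$. By the boundary Hölder estimate, uniqueness of $h$, and (4.2), the zero extension of $h$ depends continuously on $D$ in $L^2_{-\ell}(\mathbb R^n)$. By Mosco convergence, so does $\Pi h$.

By (4.4), the function $D\mapsto\omega_s((I-R_SR_{S'})h)$ is the uniform limit, as $r\to0$, of the continuous functions $\langle\Pi h,h\rangle_{(r)}/\|h\|_{(r)}^2$. It is therefore continuous. By Lemma 4.3 and compactness, there are $c_0>0$ and finitely many triples $(s,S,S')$ such that, at each point of $\mathcal K$, one of these functions has modulus at least $2c_0$. Now apply (4.4) to $(I-R_SR_{S'})H_1(h+g)$, with $\varepsilon_1$ small. ∎

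## 5. Necessity of flatness

### 5.1. Operators produced by special systems

We consider families $Y=(Y_D)_{D\in\mathcal T}$ of operators for which
$$\|Y\|_*=\sup_D\max_\pm\|Y_D\|_{L^2_{\pm\ell}\to L^2_{\pm\ell}}$$
is finite. They form a real Banach algebra, on which the $L^2$ adjoint is an isometry. By Stein–Weiss interpolation,
$$
\|Y\|_*^2\le\sup_D\|Y_D\|_{L^2\to L^2}\cdot\sup_D\max_\pm\|Y_D\|_{L^2_{\pm2\ell}\to L^2_{\pm2\ell}}.\tag{5.1}
$$
Let $\mathfrak A$ be the closed subalgebra generated by all $R_S$, without adjoining a unit. It is closed under adjoints. It contains $H_r=\lim_k(R_{r^2I/k})^k$, by the spectral theorem and (5.1). For fixed $S$, (4.1) and (5.1) show that
$$
R_{\delta S}Y\to Y\quad\text{and}\quad YR_{\delta S}\to Y\qquad(\delta\to0,\ Y\in\mathfrak A).\tag{5.2}
$$
Indeed, it suffices to check this on the generators.

Let $Y^{(r)}_D$ be $Y_{D/r}$ transported to $D$ by dilation. Then $R_S^{(r)}=R_{r^2S}$, and $Y\mapsto Y^{(r)}$ is a bounded automorphism of $\mathfrak A$.

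The following $5\times5$ matrices of operators are called *elementary*:

1. constant real matrices of norm at most one;
2. $H_r$ times the identity matrix;
3. $(I+N+M\mathcal L_S)^{-1}$, provided its entries belong to $\mathfrak A$. Here $N$ is a constant skew-symmetric matrix, and $M$ is a constant matrix with positive definite symmetric part.

A finite product of elementary matrices is *admissible*. A smaller matrix, or a scalar operator, is admissible if it becomes so when completed by zeros. Entries, products and dilations of admissible matrices are admissible.

For $Y\in\mathfrak A$ put
$$\sin Y=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)!}\,Y(Y^*Y)^k.$$

**Lemma 5.1.** *For every $Y\in\mathfrak A$, the operator $\sin Y$ is a limit in $\|\cdot\|_*$ of admissible scalar operators.*

**Proof.** Let $\mathcal U$ be the set of $3\times3$ matrices $U$ over $\mathbb RI+\mathfrak A$ with the following property: for each $3\times3$ matrix $Y_0$ over $\mathfrak A$, there are admissible $3\times3$ matrices $W$ making $\|(W-U)Y_0\|_*$ arbitrarily small.

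The set $\mathcal U$ is closed and contains the constant orthogonal matrices. It is also closed under products. To approximate $U_2U_1Y_0$, first choose $W_2$ for $U_2$ and $U_1Y_0$, and then choose $W_1$ with a tolerance depending on $\|W_2\|_*$. By the Lie product and commutator formulas,
$$\mathfrak g=\{K:e^{tK}\in\mathcal U\text{ for all }t\in\mathbb R\}$$
is a closed Lie algebra. With $E_{ab}$ the matrix units, put $K_{ab}(Y)=YE_{ab}-Y^*E_{ba}$.

We first show that $K_{12}(R_S)\in\mathfrak g$. Write $u=u_1+iu_2$ and $z=u_4+iu_5$. For $a>0$ and $0<\delta<1$, consider
$$
\begin{aligned}
(I+\delta\mathcal L_S)u+ia\delta^{-1/2}z&=f,\\
(I+\delta\mathcal L_S)u_3&=f_3,\\
(1\pm i\delta^{-1})(I+\mathcal L_S)z+ia\delta^{-1/2}u&=f'.
\end{aligned}
$$
In real notation, the operator on the left has the form $I+N+M\mathcal L_S$. Eliminate $z$ and use a Neumann series. For $a$ small, independently of $\delta$, all entries of the inverse lie in $\mathfrak A$, so the inverse is elementary. When $f'=0$,
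$$
u=\Big(I+\frac{a^2}{\delta\pm i}R_{\delta S}R_S\Big)^{-1}R_{\delta S}f,\qquad u_3=R_{\delta S}f_3.
$$
Let $\delta\to0$ and use (5.2). We obtain $(I-\tau K_{12}(R_S))^{-1}\in\mathcal U$ for all small $\tau$ of either sign. Euler's formula for the exponential then gives $K_{12}(R_S)\in\mathfrak g$.

Conjugation by permutation matrices shows that the closed subspace $\{Y\in\mathfrak A:K_{ab}(Y)\in\mathfrak g\}$ is the same for all $a\ne b$. It is an algebra, because
$$[K_{12}(Y),K_{23}(Y')]=K_{13}(YY').$$
It contains every $R_S$, so it equals $\mathfrak A$.

Finally, $\sin Y$ is the $(1,2)$ entry of $e^{K_{12}(Y)}\in\mathcal U$. Choose $\delta$ so that $(\sin Y)R_{\delta I}$ is close to $\sin Y$. Then choose an admissible $W$ with $(W-e^{K_{12}(Y)})R_{\delta I}$ small. The operator $W_{12}R_{\delta I}$ is the required approximation. ∎

An *alphabet* is a finite set $\mathcal F$ of admissible scalar operators containing $I$ and $H_1$. A *word* of length $L$ over $\mathcal F$ is a product
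$$W=W_{L-1}^{(2^{1-L})}\cdots W_1^{(1/2)}W_0,\qquad W_j\in\mathcal F.$$

**Lemma 5.2.** *For every alphabet $\mathcal F$ there are $\theta>0$ and $C_{\mathcal F}$ such that*
$$\|e^\phi Wf\|_{L^2}\le C_{\mathcal F}\|e^\phi f\|_{L^2}$$
*for all $D\in\mathcal T$, all words $W$ of any length, and all Lipschitz $\phi$ with $|\nabla\phi|\le\theta$. In particular, words are uniformly bounded on each $L^2_s$.*

**Proof.** By truncation assume that $\phi$ is bounded. Testing $(I+N+r^2M\mathcal L_S)u=f$ with $e^{2\phi}u$ gives
$$(1-C\theta^2r^2)\|e^\phi u\|_{L^2}\le\|e^\phi f\|_{L^2}.$$
Similarly, $\|e^\phi H_re^{-\phi}\|\le e^{\theta^2r^2}$. For small $\theta$, the $j$-th factor of a word therefore has weighted norm at most $1+C4^{-j}$. The product of these bounds converges. For the last assertion take $\phi=s\log(1+\theta|y|/|s|)$. ∎

### 5.2. A consequence of the $L^q$ estimates

From now on we assume that $\overline\beta(\Omega)>0$ and that statement **c** or **d** of Theorem 1.1 holds. The class of special systems is preserved by transposition and time reversal. By duality and interpolation we may thus assume $2<q<\infty$. Let $\mathcal A_\Lambda$ be the class of special coefficients with constant $\Lambda$.

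**Lemma 5.3.** *There is $\kappa_0>0$, independent of $\Lambda$, with the following property. Let $D\in\mathcal T$, $A\in\mathcal A_\Lambda$, $t_1\ge0$ and $z(t)=e^{t\Delta}U_A(t_1,0)H_1f$. Then for every unit cube $P$ and every $0<r\le1$,*
$$
\|\nabla z\|_{L^2(P\times(r^2/2,\,r^2))}\le C_\Lambda r^{\kappa_0}\|f\|_{L^1}.\tag{5.3}
$$

**Proof.** There are $\tau>0$ and $C_\Lambda$ such that the assumed estimate holds on $\Omega\times(0,\tau)$, with constant $C_\Lambda$, for all $A\in\mathcal A_\Lambda$. Otherwise we could choose coefficients whose constants exceed $i$ on time intervals of length $2^{-i}T$. Placing them on disjoint subintervals of $(0,T)$ would give one special system violating the hypothesis.

By scaling, the estimate holds with the same constant on $D_i=(\Omega-x_i)/r_i$ up to time $\tau r_i^{-2}$. Take $D_i\to D$ and, by density, $f\in C_c^\infty(D)$. Let $u$ start from $f$ and evolve by the heat equation for time $1$, then by $A$ for time $t_1$, and then by the heat equation again. On $D$ we have $z(t)=u(1+t_1+t)$.

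*Case **c**.* Let $\chi(t)$ be a cutoff equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. On $D_i$, the function $\chi u$ solves (1.1) with $F=\nabla\Delta_{\mathbb R^n}^{-1}(\chi'u)$. The Hardy–Littlewood–Sobolev inequality and the Gaussian bound give
$$\|F\|_{L^q}\le C\sup_{1/2\le t\le1}\|u(t)\|_{L^{nq/(n+q)}}\le C\|f\|_{L^1}.$$
Letting $i\to\infty$, we get $\|\nabla z\|_{L^q(D\times(0,1))}\le C_\Lambda\|f\|_{L^1}$. Hölder's inequality gives (5.3) with $\kappa_0=1-2/q$.

*Case **d**.* The same limit gives $\|z(t)\|_{L^q(D)}\le C_\Lambda\|f\|_{L^1}$. Normalize $\|f\|_{L^1}=1$ and put $\rho=r^{1/(n+2)}$. Where $d\ge\rho$, apply (2.2) to $u$, using $\|u(t)\|_{L^2}\le C$ for $t\ge1/2$. This gives $|\nabla z|\le C\rho^{-1-n/2}$, so this region contributes at most $Cr$ to the square of the left side of (5.3). By Caccioppoli's inequality at scale $r$ and (2.1), the rest contributes at most
$$C\sup_t\int_{3P\cap\{d<2\rho\}}|z(t)|^2\le C_\Lambda\rho^{\sigma_0(1-2/q)}.\qquad∎$$

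**Proposition 5.4.** *Let $\kappa=\kappa_0/4$. For every alphabet $\mathcal F$ there is $C_{\mathcal F}$ such that*
$$
\|\Pi^{(r)}WH_1\|_*\le C_{\mathcal F}\,r^\kappa
$$
*for all words $W$ over $\mathcal F$, all $\Pi\in\mathcal P$ and all $0<r\le1$.*

**Proof.** Consider the operators $OU_A(t,0)$, with $O$ a constant orthogonal matrix, $A\in\mathcal A_\Lambda$ and $t\ge0$. They form a semigroup, since $\mathcal A_\Lambda$ is invariant under orthogonal conjugation. We claim that every word is an average of such operators, with $\Lambda$ depending only on $\mathcal F$.

A constant matrix of norm at most one is a convex combination of orthogonal matrices. Heat operators already have the required form. Finally,
$$
(I+N+r^2M\mathcal L_S)^{-1}=\int_0^\infty e^{-\tau}\,e^{-\tau N}U_A(r^2\tau,0)\,d\tau,
$$
where $A$ has coefficients $M(t)=e^{tN/r^2}Me^{-tN/r^2}$ and $S(t)=S$. Its ellipticity constant does not depend on $r$. This proves the claim.

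By Minkowski's inequality, (5.3) therefore holds for $z(t)=e^{t\Delta}WH_1f$. If $f$ is supported in a unit cube $P'$, then Lemma 5.2 and the weighted energy inequality also give
$$\|\nabla z\|_{L^2(P\times(0,1))}\le Ce^{-\theta\operatorname{dist}(P,P')}\|f\|_{L^2}.$$
Take the geometric mean of the two bounds, and apply Schur's test over a grid of unit cubes. We obtain, for all $f\in L^2(D)$,
$$\|\nabla z\|_{L^2(D\times(r^2/2,r^2))}\le Cr^{\kappa_0/2}\|f\|_{L^2}.$$

Since $\|\nabla z(t)\|_{L^2}$ is nonincreasing, (4.1) yields
$$\|\Pi^{(r)}WH_1f\|_{L^2}\le Cr\|\nabla z(r^2)\|_{L^2}\le Cr^{\kappa_0/2}\|f\|_{L^2}.$$
The operators $\Pi^{(r)}WH_1$ are uniformly bounded on $L^2_{\pm2\ell}$ by Lemma 5.2. Now (5.1) completes the proof. ∎

### 5.3. Amplification

We say that $W$ has *gain* $a>0$ at depth $L$ on $D$ if, for every $g$ with $[g]_1\le\varepsilon_0$, we can write
$$W(h+g)=c(h+g')\qquad\text{with }|c|\ge a\text{ and }[g']_{2^{-L}}\le\varepsilon_0.$$
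Let $G_{\mathcal F}(D,L)$ be the supremum of $\log_2a$ over all such gains of words of length $L$ over $\mathcal F$.

Fix $L_1$ so large that, at $r=2^{-L_1}$, the bounds $Cr^\alpha$ in (4.5) and (4.7) are at most $\min\{\varepsilon_0/2,\varepsilon_1\}$. For $L,L'\ge L_1$ we have
$$
-1\le G_{\mathcal F}(D,L)\le\ell L+C_{\mathcal F},\qquad
G_{\mathcal F}(D,L+L')\ge G_{\mathcal F}(D,L)+G_{\mathcal F}(2^LD,L').\tag{5.4}
$$
The lower bound comes from the word $H_1$, padded with identities. The upper bound follows from $[Wh]_{2^{-L}}\le2^{\ell L}[Wh]_1$ and Lemma 5.2. The last inequality follows by concatenating words.

**Proposition 5.5.** *For every alphabet $\mathcal F$ there is a constant $C'_{\mathcal F}$ with the following property. For every $L\ge L_1$ there is an alphabet $\mathcal F'\supset\mathcal F$ such that, for all $D\in\mathcal T$,*
$$
G_{\mathcal F'}(D,L+3L_1)\ge G_{\mathcal F}(2^{L_1}D,L)+\kappa L\,\chi_{\mathcal K}(2^{L+2L_1}D)-C'_{\mathcal F}.\tag{5.5}
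$$

**Proof.** Put $r_1=2^{-L_1}$, $r_2=2^{-L}r_1$, $r_3=r_1r_2$ and $r_4=r_1r_3$. For each word $W$ of length $L$ and each $\Pi\in\mathcal P$, let
$$Z=\Pi^{(r_3)}H_{r_2}W^{(r_1)}H_1\in\mathfrak A.$$
The product $H_{r_2}W^{(r_1)}$ is a word over $\mathcal F$. So Proposition 5.4 gives $\|Z\|_*\le C_{\mathcal F}2^{-\kappa L}$. Set
$$\lambda=(\varepsilon_0/2)^{1/2}\,2^{\kappa L}/C_{\mathcal F}.$$
Then $\sin(\lambda Z)=\lambda Z(I+\Theta)$ with $\|\Theta\|_*\le\varepsilon_0/2$. By Lemma 5.1 there is an admissible scalar operator $W'$ with
$$
\|W'-\sin(\lambda Z)\|_*\le\varepsilon_0\lambda c_0r_4^\ell/64.\tag{5.6}
$$
Let $\mathcal F'$ be $\mathcal F$ together with these finitely many operators $W'$.

If $D/r_3=2^{L+2L_1}D\notin\mathcal K$, then (5.5) follows from (5.4). Suppose that $D/r_3\in\mathcal K$, and choose $\Pi$ for this domain by Lemma 4.4. Let $W$ have gain $a$ at depth $L$ on $D/r_1$. By (5.4), it suffices to consider $a\ge1/4$.

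If $[g]_1\le\varepsilon_0$, then $(I+\Theta)(h+g)=h+\tilde g$ with $[\tilde g]_1\le2\varepsilon_0$. Apply the four factors of $Z$ in turn:

- by (4.5), $H_1$ leads from scale $1$ to scale $r_1$, with factor at least $1/2$ and error at most $\varepsilon_0$;
- $W^{(r_1)}$ leads to scale $r_2$, with factor at least $a$ and error at most $\varepsilon_0$;
- by (4.5), $H_{r_2}$ leads to scale $r_3$, with factor at least $1/2$ and error at most $\varepsilon_1$;
- by (4.7), $\Pi^{(r_3)}$ leads to scale $r_4$, with factor at least $c_0$ and error at most $\varepsilon_0/2$.

Thus
$$\sin(\lambda Z)(h+g)=c(h+g'),\qquad |c|\ge\lambda ac_0/4,\qquad [g']_{r_4}\le\varepsilon_0/2.$$
By (5.6),
$$[(W'-\sin(\lambda Z))(h+g)]_{r_4}\le\varepsilon_0\lambda c_0/32\le\varepsilon_0|c|/2.$$
So $W'$, padded with identities, is a word over $\mathcal F'$ with gain $\lambda ac_0/4$ at depth $L+3L_1$. Taking logarithms gives (5.5). ∎

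**Proof of Theorem 1.1.** Theorem 1.2 shows that **a** implies **b**. Clearly **b** implies **c** and **d**.

Suppose that **c** or **d** holds and that $\overline\beta(\Omega)=3\eta>0$. With $\mathbb E$ from Lemma 4.1, put $g_{\mathcal F}(L)=\mathbb E\,G_{\mathcal F}(\cdot,L)$. By (5.4) and the invariance of $\mathbb E$, this sequence is superadditive for $L\ge L_1$. Fekete's lemma gives
$$
\gamma(\mathcal F):=\lim_{L\to\infty}\frac{g_{\mathcal F}(L)}L=\sup_{L\ge L_1}\frac{g_{\mathcal F}(L)}L\in[0,\ell].
$$
Let $\gamma_*\le\ell$ be the supremum of $\gamma(\mathcal F)$ over all alphabets. Applying $\mathbb E$ to (5.5), we find, for every $\mathcal F$ and every $L\ge L_1$,
$$
\gamma_*\ge\frac{g_{\mathcal F'}(L+3L_1)}{L+3L_1}\ge\frac{g_{\mathcal F}(L)+\kappa\eta L-C'_{\mathcal F}}{L+3L_1}.
$$
Letting $L\to\infty$ gives $\gamma_*\ge\gamma(\mathcal F)+\kappa\eta$. Neither $\kappa$ nor $\eta$ depends on $\mathcal F$, so $\gamma_*\ge\gamma_*+\kappa\eta$. This contradiction proves **a**. ∎
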